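\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\varepsilon}

\title[Convergence of Fourier series of spectral measures]
{Almost Everywhere Convergence of Fourier Series of Singular Spectral Measures}
\author{Claude}
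\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a singular infinite convolution generated by uniformly expanding
Hadamard triples in $\R^d$, with bounded digits and equi-positive tails.
We show that $\mu$ has a spectrum for which Carleson's theorem holds: the
Fourier series of every $f\in L^2(\mu)$, summed by increasing frequency,
converges almost everywhere. It has another spectrum for which the Fourier
series of a continuous function diverges almost everywhere. Both statements
apply to every singular self-similar measure generated by a Hadamard triple
in $\R$. For the original spectrum of Jorgensen and Pedersen we prove the
Carleson--Hunt inequality in $L^p(\mu)$, $1<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

A Borel probability measure $\mu$ on $\R^d$ is \emph{spectral} if $L^2(\mu)$
has an orthonormal basis of the form
$\{e_\lambda(x)=e^{2\pi i\lambda\cdot x}:\lambda\in\Lambda\}$, and $\Lambda$ is
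then a \emph{spectrum} of $\mu$. The notion grew out of Fuglede's work
\cite{Fu}. A spectrum gives every $f\in L^1(\mu)$ a Fourier series, often
called a mock Fourier series. We write
\[
S^\Lambda_Tf=\sum_{\lambda\in\Lambda,\ |\lambda|\le T}\la f,e_\lambda\ra e_\lambda,
\qquad S^\Lambda_*f=\sup_{T\ge0}|S_T^\Lambda f|.
\]
For Lebesgue measure on $[0,1]$, Lusin's problem of almost everywhere
convergence was solved by Carleson \cite{Ca} in $L^2$, and Hunt \cite{Hu}
extended the solution to $L^p$, $p>1$.

The first singular continuous spectral measure is due to Jorgensen and
Pedersen \cite{JP}. It is the equally weighted self-similar measure
$\mu_{4,\{0,2\}}$ of the maps $x/4$ and $(x+2)/4$, with the spectrum
\[
\Lambda_{\mathrm{JP}}=\bigcup_{n\ge1}\Lambda_n,\qquad
\Lambda_n=\{0,1\}+4\{0,1\}+\cdots+4^{n-1}\{0,1\}.
\]
Earlier work on convergence concerns the \emph{block sums}, taken over the sets
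$\Lambda_n$. Strichartz \cite{St} proved, for a class containing this example,
that they converge uniformly for continuous functions. Under stronger
hypotheses he obtained almost everywhere convergence for integrable functions;
see \cite{FTW} for generalized Bernoulli convolutions. In the other direction,
Dutkay, Han and Sun \cite{DHS} found a continuous function whose block sums for
the spectrum $17\Lambda_{\mathrm{JP}}$ diverge at one point. Pan and Ai
\cite{PA} gave examples of integrable functions whose block sums diverge on a
set of positive measure. The block sums are a lacunary subsequence of the
partial sums, so these convergence theorems do not address the analogue of
Lusin's problem.

Most known singular spectral measures come from Hadamard triples. Let $R$ be an
expanding $d\times d$ integer matrix, and let $B,L\subset\Z^d$ with
$2\le\#B=\#L<\infty$. Then $(R,B,L)$ is a \emph{Hadamard triple} if
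$(\#B)^{-1/2}[e_\ell(R^{-1}b)]_{b\in B,\ell\in L}$ is unitary. Let $\delta_B$
denote the uniform probability measure on $B$. A sequence $\{(R_n,B_n,L_n)\}$
of Hadamard triples generates the measures
\begin{equation}\label{eq:mu}
\nu_{>n}=\delta_{R_{n+1}^{-1}B_{n+1}}*\delta_{(R_{n+2}R_{n+1})^{-1}B_{n+2}}*\cdots,
\qquad \mu=\nu_{>0}.
\end{equation}
Throughout, we assume that for some $C>0$ and $0<\vartheta<1$,
\begin{equation}\label{eq:standing}
\sup_n\max_{b\in B_n}|b|<\infty,\qquad
\|(R_{n+k}\cdots R_{n+1})^{-1}\|\le C\vartheta^k\quad(n\ge0,\ k\ge1).
\end{equation}
A constant sequence gives the self-affine measure $\mu_{R,B}$, which is spectral
by \cite{LW,DHL}. For other sequences see \cite{AFL,LMW,LMW2,LiW}.

\begin{question}
Does Carleson's theorem hold for singular spectral measures generated by
Hadamard triples? Does it hold for some spectrum, for every spectrum, and for
the spectrum of Jorgensen and Pedersen?
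\end{question}

To our knowledge these questions have remained open even for
$\mu_{4,\{0,2\}}$. We show that the answers are yes, no and yes. The first two
rest on the condition that Li, Miao and Wang \cite{LMW}, following
\cite{DHL,AFL}, used to construct spectra. We need only the following form
of it.

\begin{definition}\label{def:equi}
The tails $\{\nu_{>n}\}$ are equi-positive if there is $\ep_0>0$ such that for
all $n\ge1$ and $\zeta\in\R^d$, some $k\in\Z^d$ satisfies
$|\wh\nu_{>n}(\zeta+k)|\ge\ep_0$.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that the measure $\mu$ in \eqref{eq:mu} is singular and has
equi-positive tails.

{\rm(i)} There is a spectrum $\Lambda\subset\Z^d$ of $\mu$ such that
$\|S_*^\Lambda f\|_{L^2(\mu)}\le C\|f\|_{L^2(\mu)}$ and $S_T^\Lambda f\to f$
$\mu$-almost everywhere for every $f\in L^2(\mu)$.

{\rm(ii)} There are a spectrum $\Lambda'\subset\Z^d$ of $\mu$ and a continuous
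function $f$ such that $S_*^{\Lambda'}f=\infty$ $\mu$-almost everywhere.
\end{theorem}

\begin{corollary}\label{cor:main}
Each of the following measures, if singular, has spectra with the convergence
and divergence properties in Theorem \ref{thm:main}:

{\rm(a)} the self-similar measure generated by any Hadamard triple in $\R$;

{\rm(b)} the convolution generated by any sequence taken from finitely many
Hadamard triples $(N_j,B_j,L_j)$ in $\R$ with $\gcd(B_j-B_j)=1$;

{\rm(c)} any self-affine measure generated by a Hadamard triple in $\R^d$ that
has a spectrum in $\Z^d$.
\end{corollary}

The spectra in Theorem \ref{thm:main} are built for the purpose. We next
consider the canonical ones. For a Hadamard triple with $0\in L$, put
\begin{equation}\label{eq:canonical}
\Lambda_n=L+R^{\mathrm T}L+\cdots+(R^{\mathrm T})^{n-1}L,\qquad
\Lambda(R,L)=\bigcup_{n\ge1}\Lambda_n.
\end{equation}
If $d=1$, $\gcd(B-B)=1$ and $0\in L\subset\{0,\dots,N-2\}$, then $\Lambda(N,L)$
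is a spectrum of $\mu_{N,B}$ by \cite[Theorem 1.2]{LW}.

\begin{theorem}\label{thm:hunt}
Let $(N,B,L)$ be a Hadamard triple in $\R$ with $\gcd(B-B)=1$ and
$0\in L\subset\{0,\dots,N-2\}$. Suppose that
\[
\#B=2\qquad\text{or}\qquad N\ge1+\pi\,\#B\operatorname{diam}B.
\]
Let $\mu=\mu_{N,B}$, $\Lambda=\Lambda(N,L)$ and $1<p<\infty$. Then
$\|S_*^\Lambda f\|_{L^p(\mu)}\le C_p\|f\|_{L^p(\mu)}$, and $S_T^\Lambda f\to f$
almost everywhere and in norm, for every $f\in L^p(\mu)$.
\end{theorem}

For block sums in $L^2$, no restriction on the triple is needed.

\begin{theorem}\label{thm:block}
Let $(R,B,L)$ be a Hadamard triple in $\R^d$ with $0\in L$, and suppose that
$\Lambda(R,L)$ is a spectrum of $\mu=\mu_{R,B}$. For $f\in L^2(\mu)$, the sums
$\sum_{\lambda\in\Lambda_n}\la f,e_\lambda\ra e_\lambda$ converge to $f$ almost
everywhere, and their maximal operator is bounded on $L^2(\mu)$.
\end{theorem}

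\begin{remark}
(i) In \cite[Theorem 1.4]{LMW}, each frequency is moved inside its residue class
to a place where the transform of the tail is large, and completeness follows
by dominated convergence. We show that the same lower bound keeps the block
sums close to a martingale. We also show that, for a singular measure, the
frequencies can be moved into any prescribed order. An and Lai \cite{AL} earlier
used singularity to move frequencies far away and obtain sparse spectra. Recent
work on spectra of random convolutions treats their scaling properties
\cite{MZ,WY}.

(ii) The sums inside a block are controlled by Theorem \ref{thm:abstract}. Its
proof follows Carleson's scheme \cite{Ca}, which was adapted to Walsh and
Vilenkin series in \cite{Bi,Sj,Go}. The special case used for Theorem
\ref{thm:main} is essentially Schipp's theorem on product systems \cite{Sc}.
Theorem \ref{thm:hunt} needs the general case, in which the kernels are regular
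only in the mean. For H\"older kernels on metric spaces see \cite{BDJST}.

(iii) We do not decide whether all partial sums converge almost everywhere for
every canonical spectrum. For $17\Lambda_{\mathrm{JP}}$, for instance, we treat
only the block sums.
\end{remark}

\begin{example}
The pair $(\mu_{4,\{0,2\}},\Lambda_{\mathrm{JP}})$ is a dilate of the pair
generated by $(4,\{0,1\},\{0,2\})$. By Theorem \ref{thm:hunt}, its Fourier
series converge almost everywhere in every $L^p$, $p>1$. By Theorem
\ref{thm:block}, the divergence found in \cite{DHS} is confined to a null set.
By Corollary \ref{cor:main}, a third spectrum of the same measure admits a
continuous function whose series diverges almost everywhere.

Singularity cannot be omitted from Theorem \ref{thm:main}\,(ii). The spectra of
Lebesgue measure on $[0,1]$ are the translates of $\Z$, and Carleson's theorem
applies to all of them.
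\end{example}

Section \ref{sec:pre} contains notation and auxiliary lemmas. In Section
\ref{sec:equi} we use equi-positivity to order spectra, and in Section
\ref{sec:max} we prove a general maximal inequality. Theorem \ref{thm:main} is
proved in Section \ref{sec:main}, and Theorems \ref{thm:hunt} and
\ref{thm:block} in Section \ref{sec:can}.

\section{Preliminaries}\label{sec:pre}

We write $\wh\nu(\zeta)=\int e_{-\zeta}\,d\nu$ and $M_B=\wh{\delta_B}$. After a
translation we may assume $0\in L_n$. Put $A_n=(R_n\cdots R_1)^{\mathrm T}$,
$A_0=I$, and $Q=\sup_n\#B_n$, which is finite by \eqref{eq:standing}.

Give $X=\prod_{n\ge1}B_n$ the product $\PP$ of the uniform measures. For
$(b_s)\in X$, let
\[
x_n=\sum_{s\le n}(R_s\cdots R_1)^{-1}b_s,\qquad
y_n=\sum_{s>n}(R_s\cdots R_{n+1})^{-1}b_s.
\]
These variables are independent, and $y_n$ has law $\nu_{>n}$. The $y_n$ are
uniformly bounded, so the functions $\wh\nu_{>n}$ are uniformly Lipschitz. We
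regard $L^p(\mu)$ as a subspace of $L^p(\PP)$ through $f\mapsto f(y_0)$. Then
\begin{equation}\label{eq:split}
e_\lambda=e_\lambda(x_n)\,e_{A_n^{-1}\lambda}(y_n),
\end{equation}
and $e_\lambda(x_n)$ depends only on $\lambda$ modulo $A_n\Z^d$. Let $H_n$ be
the space of functions of $b_1,\dots,b_n$, and let $E_n$ be the conditional
expectation onto $H_n$.

We call $\Gamma\subset\Z^d$ a \emph{tree of height $m$} if its elements are
distinct modulo $A_m\Z^d$ and the following holds for $0\le n\le m$: the
functions $e_\lambda(x_n)$, with one $\lambda$ from each class modulo $A_n\Z^d$
that meets $\Gamma$, form an orthonormal basis of $H_n$. Thus $\{0\}$ is a tree
of height $0$. A \emph{lift} of $\Gamma$ is obtained by replacing each element
by one congruent to it modulo $A_m\Z^d$. A lift is again a tree of height $m$.

\begin{lemma}\label{lem:tree}
Let $\Gamma$ be a tree of height $m$. Then $\{e_\lambda:\lambda\in\Gamma\}$ is
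orthonormal in $L^2(\mu)$, and $\Gamma+A_mL_{m+1}$ is a tree of height $m+1$
containing $\Gamma$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:split} by integrating in $x_m$. For
$\lambda\in\Gamma$ and $\ell\in L_{m+1}$,
\[
e_{\lambda+A_m\ell}(x_{m+1})=e_\lambda(x_m)\,
e_{A_m^{-1}\lambda+\ell}(R_{m+1}^{-1}b_{m+1}).
\]
For fixed $\lambda$, the last factor runs through an orthonormal basis of the
functions of $b_{m+1}$. So these products form an orthonormal basis of
$H_{m+1}$. For $n\le m$, the classes modulo $A_n\Z^d$ are unchanged.
\end{proof}

The next lemma is a standard square function comparison.

\begin{lemma}\label{lem:compare}
Let $0=m_0<m_1<\cdots$, and let $P_i$ be orthogonal projections in $L^2(\PP)$.
Suppose that for some $0<\theta<1$,
\begin{equation}\label{eq:compare}
\|(1-P_{i+k})E_{m_i}\|+\|(1-E_{m_{i+k}})P_i\|\le C\theta^k\qquad(i,k\ge0).
\end{equation}
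Then for $f\in L^2(\PP)$ we have $P_if\to f$ in norm and almost everywhere, and
$\|\sup_i|P_if|\|_2\le C'\|f\|_2$.
\end{lemma}

\begin{proof}
Let $d_0=E_0f$ and $d_l=(E_{m_l}-E_{m_{l-1}})f$. The function
$(P_i-E_{m_i})d_l$ equals $-(1-P_i)E_{m_l}d_l$ if $l\le i$, and
$P_i(1-E_{m_{l-1}})d_l$ if $l>i$. In both cases its norm is at most
$C\theta^{|i-l|-1}\|d_l\|_2$. Young's inequality gives
$\sum_i\|(P_i-E_{m_i})f\|_2^2\le C''\|f\|_2^2$. Now apply Doob's inequality and
the martingale convergence theorem.
\end{proof}

We also need a finite form of the rearrangement theorem of Olevskii and Ulyanov
(see \cite{Ol}). We include their argument, in the form required here.

\begin{lemma}\label{lem:olevskii}
Let $\Lambda$ be a spectrum of a non-atomic measure $\mu$, let
$\Gamma\subset\Lambda$ be finite, and let $F\in L^2(\mu)$ and $0<\eta<1$. There
are a continuous $f$ with $|f|\le\eta$ and distinct
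$\lambda_1,\dots,\lambda_J\in\Lambda\setminus\Gamma$ such that
\[
\max_{t\le J}\Big|\sum_{s\le t}\la F+f,e_{\lambda_s}\ra e_{\lambda_s}\Big|>1/\eta
\]
outside a set of measure at most $\eta$.
\end{lemma}

\begin{proof}
Choose $n$ such that $a=\lceil n^{2/3}\rceil$ satisfies $n/a^2<\eta/2$ and
$\eta(n-a)/(2a)>1+1/\eta$. Let $\delta>0$, and let $P_\Gamma$ denote the
projection onto the exponentials with frequencies in $\Gamma$. Enlarge $\Gamma$
so that $\|F-P_\Gamma F\|_2<\delta$.

Start with $V_\emptyset=\R^d$ and go through the words $u$ of length less than
$n$ in the letters $\pm1$, by increasing length. Split $V_u$ into sets
$V_{u,1},V_{u,-1}$ of equal measure, and put
$h_u=\one_{V_{u,1}}-\one_{V_{u,-1}}$. Rademacher functions on $V_u$ tend weakly
to zero. So we can arrange that $\|h_u-P_{\Gamma_u}h_u\|_2<\delta$ for a finite
set $\Gamma_u\subset\Lambda\setminus\Gamma$ disjoint from those chosen earlier.

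Let $c_u=\eta/a$ if all partial sums of the letters of $u$ lie in $(-a,a)$, and
let $c_u=0$ otherwise. Then $\sum c_uh_u$ is $\eta/a$ times a simple random walk
stopped at $\pm a$. Choose a continuous $f$ with $|f|\le\eta$ and
$\|f-\sum c_uh_u\|_2<\delta$. The function
$\sum_u|P_{\Gamma_u}(F+f)-c_uh_u|$ has $L^2$ norm at most $C_n\delta$. For small
$\delta$, it is less than $1$ outside a set of measure $\eta/2$.

Order all words by the value of $\sum_s u_s2^{-s}$, and list the sets
$\Gamma_u$ in this order. If $v$ has length $n$, a proper prefix of $v$
precedes $v$ exactly when the next letter of $v$ is $1$. If the partial sums of
$v$ stay in $(-a,a)$, it follows that $\sum_{u<v}c_uh_u\ge\eta(n-a)/(2a)$ on
$V_v$. By Kolmogorov's inequality, the other sets $V_v$ have total measure at
most $n/a^2$.
\end{proof}

\section{Equi-positivity and ordering}\label{sec:equi}

In this section $\mu$ satisfies the hypotheses of Theorem \ref{thm:main}, and
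$\ep=\ep_0^2/(2Q)$.

\subsection{Equi-positivity at large frequencies}
We first show that singularity gives infinitely many choices of $k$ in
Definition \ref{def:equi}, with $\ep$ in place of $\ep_0$.

\begin{lemma}\label{lem:far}
{\rm(i)} For every $n$ in an infinite set $\mathcal N$, there is
$k_n\in\Z^d\setminus\{0\}$ with $|\wh\nu_{>n}(k_n)|\ge\ep_0/Q$.

{\rm(ii)} For $m\ge1$ and $\zeta\in\R^d$, infinitely many $k\in\Z^d$ satisfy
$|\wh\nu_{>m}(\zeta+k)|\ge\ep$.
\end{lemma}

\begin{proof}
(i) By unitarity, the elements of $B_n$ are distinct modulo $R_n\Z^d$. Let
$\mathcal N=\{n:\#B_{n+1}<|\det R_{n+1}|\}$. If this set were finite, then $B_s$
would be a complete residue system for all $s$ larger than some $n$. Each
$k\in\Z^d\setminus\{0\}$ has a first $s>n$ with $A_s^{-1}A_nk\notin\Z^d$, and
the factor $M_{B_s}(A_s^{-1}A_nk)$ of $\wh\nu_{>n}(k)$ would vanish. So
$\nu_{>n}$ would project to Haar measure on $\R^d/\Z^d$, and $\mu$ would be
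absolutely continuous. Hence $\mathcal N$ is infinite.

Let $n\in\mathcal N$, $A=R_{n+1}^{\mathrm T}$, $D=|\det A|$ and $q=\#B_{n+1}$.
Parseval's identity gives
\[
\sum_{k\in\Z^d/A\Z^d}|M_{B_{n+1}}(A^{-1}k)|^2=D/q.
\]
So some nonzero class contributes at least $(D-q)/(q(D-1))\ge q^{-2}$. Since
\[
\wh\nu_{>n}(k)=M_{B_{n+1}}(A^{-1}k)\,\wh\nu_{>n+1}(A^{-1}k),
\]
equi-positivity provides a suitable $k_n$ in this class.

(ii) After an integer shift we may assume $|\wh\nu_{>m}(\zeta)|\ge\ep_0$. For
$n\in\mathcal N$ with $n>m$,
\[
\wh\nu_{>m}(\zeta+A_m^{-1}A_nk_n)=
\wh\nu_{>n}(A_n^{-1}A_m\zeta+k_n)\prod_{m<s\le n}M_{B_s}(A_s^{-1}A_m\zeta).
\]
The product has modulus at least $|\wh\nu_{>m}(\zeta)|$. For large $n$, the
first factor has modulus at least $\ep_0/(2Q)$, by (i) and the uniform Lipschitz
bound. Finally, $|A_m^{-1}A_nk_n|\to\infty$ by \eqref{eq:standing}.
\end{proof}

Call a tree $\Gamma$ of height $m$ \emph{positive} if
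$|\wh\nu_{>m}(A_m^{-1}\lambda)|\ge\ep$ for all $\lambda\in\Gamma$.

\begin{lemma}\label{lem:order}
Let $\Gamma$ be a tree, and let $m$ be sufficiently large. Let
$\Gamma'\supset\Gamma$ be a tree of height $m$, with any linear order on
$\Gamma'\setminus\Gamma$. Then $\Gamma'$ has a positive lift that fixes
$\Gamma$, in which the norms of the other elements increase strictly in the
given order and exceed all norms in $\Gamma$.
\end{lemma}

\begin{proof}
For $\lambda\in\Gamma$ we have $\wh\nu_{>m}(A_m^{-1}\lambda)\to1$ as
$m\to\infty$. Replace the other elements $\lambda$ one after another by
$\lambda+A_mk$, where $k$ is large and is given by Lemma \ref{lem:far}\,(ii)
for $\zeta=A_m^{-1}\lambda$.
\end{proof}

\subsection{Comparison with a martingale}
A \emph{tower} is a sequence $\{0\}=\Gamma_0\subset\Gamma_1\subset\cdots$ of
positive trees, of heights $0=m_0<m_1<\cdots$, such that
\begin{equation}\label{eq:tower}
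\|(1-E_{m_{i+1}})h\|_2\le2^{-i-2}\ep^2\|h\|_2
\quad\text{for }h\in W_i:=H_{m_i}+\operatorname{span}\{e_\lambda:\lambda\in\Gamma_i\}.
\end{equation}
As $W_i$ has finite dimension, \eqref{eq:tower} holds whenever $m_{i+1}$ is
large enough. By Lemmas \ref{lem:tree} and \ref{lem:order}, every finite tower
can therefore be continued indefinitely.

\begin{proposition}\label{prop:tower}
Let $\{\Gamma_i\}$ be a tower, and let $P_i$ be the projection onto the span of
$\{e_\lambda:\lambda\in\Gamma_i\}$. Then $\bigcup_i\Gamma_i$ is a spectrum of
$\mu$, and $\|\sup_i|P_if|\|_2\le C\|f\|_2$. Moreover, $\mu$ is non-atomic.
\end{proposition}

\begin{proof}
Let $h=\sum_{\lambda\in\Gamma_i}a_\lambda e_\lambda(x_{m_i})\in H_{m_i}$. By
\eqref{eq:split},
$\la h,e_\lambda\ra=a_\lambda\wh\nu_{>m_i}(A_{m_i}^{-1}\lambda)$ for
$\lambda\in\Gamma_i$. Positivity gives $\|P_ih\|_2\ge\ep\|h\|_2$, and thus
\[
\|(1-P_i)E_{m_i}\|\le\sqrt{1-\ep^2}\le1-\ep^2/2\qquad(i\ge0).
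\]
For $l\ge i$, the function $h_l=(1-P_l)h$ lies in $W_l$, and
\[
h_{l+1}=(1-P_{l+1})E_{m_{l+1}}h_l+(1-P_{l+1})(1-E_{m_{l+1}})h_l.
\]
Hence $\|h_{l+1}\|_2\le(1-\ep^2/4)\|h_l\|_2$, and so
$\|(1-P_{i+k})E_{m_i}\|\le(1-\ep^2/4)^k$. By \eqref{eq:tower} we also have
$\|(1-E_{m_{i+k}})P_i\|\le2^{-k}$. Lemma \ref{lem:compare} gives the maximal
inequality, and shows that the exponentials are complete in $L^2(\PP)$.

In particular, the indicator of each cylinder of $X$ is almost surely a
function of $y_0$. The measures of the cylinders of length $n$ tend to zero, so
$\mu$ has no atoms.
\end{proof}

\section{A maximal inequality}\label{sec:max}

The notation of this section is independent of the preceding ones. Let
$(X,\PP)$ be a probability space whose $\sigma$-algebra is generated by finite
partitions $\mathcal D_0=\{X\},\mathcal D_1,\dots$. Suppose that each atom of
$\mathcal D_j$ has measure $p_j$ and is a union of at most $Q$ atoms of
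$\mathcal D_{j+1}$. Let $I_j(x)$ be the atom of level $j$ containing $x$, let
$E_j$ be the corresponding conditional expectation, and put
$x\wedge y=\sup\{j:I_j(x)=I_j(y)\}$. The mean of $h$ on $I$ is denoted by
$\la h\ra_I$.

Let $\{\varphi_\xi:\xi\in\Xi\}$ be orthonormal with $|\varphi_\xi|=1$, where
$\Xi$ is finite and linearly ordered. Let $\sim_0,\sim_1,\dots$ be increasingly
coarse equivalence relations on $\Xi$. Suppose that the classes of $\sim_j$ are
intervals with at most $1/p_j$ elements. Suppose also that $\sim_m$ has a single
class for some $m\ge1$ with $p_0>\cdots>p_m$. Put
\[
\sigma_\xi f=\sum_{\eta\le\xi}\la f,\varphi_\eta\ra\varphi_\eta,\qquad
K_\xi(x,y)=\overline{\varphi_\xi(x)}\varphi_\xi(y)
\sum_{\eta\le\xi}\varphi_\eta(x)\overline{\varphi_\eta(y)}.
\]
We make two assumptions, with constants $C_0\ge1$ and $0<\theta<1$.

\smallskip\noindent
(C1) If $I\in\mathcal D_j$, $k\ge0$ and $\xi\not\sim_{j+k}\eta$, then
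$|\la\varphi_\xi\overline{\varphi_\eta}\ra_I|\le C_0\theta^k$.

\smallskip\noindent
(C2) For $j\ge0$ and $t\ge1$ there is a symmetric function
$\kappa_{j,t}(x,y)\ge0$, constant on products of atoms of $\mathcal D_{j+t}$ and
zero unless $x\wedge y=j$, with
\[
\kappa_{j,t}\le C_0/p_j,\qquad \int\kappa_{j,t}(x,y)\,d\PP(y)\le C_0\theta^t.
\]
For every $\xi$, whenever $x\wedge y=j<l\le y\wedge y'$,
\[
|K_\xi(x,y)-K_\xi(x,y')|\le\sum_{t\ge l-j}
\big(\kappa_{j,t}(x,y)+\kappa_{j,t}(x,y')\big).
\]

\begin{theorem}\label{thm:abstract}
Under these assumptions, $\|\max_\xi|\sigma_\xi f|\|_p\le C\|f\|_p$ for
$1<p<\infty$, where $C$ depends only on $p,Q,C_0,\theta$.
\end{theorem}

Fix $1<r<\infty$, with conjugate exponent $r'$, and a nonzero $f\in L^r$. By
homogeneity and Marcinkiewicz interpolation, it suffices to prove
\begin{equation}\label{eq:weak}
\PP\big(\max_\xi|\sigma_\xi f|>C\big)\le C\|f\|_r^r.
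\end{equation}
Constants below may depend on $r,Q,C_0,\theta$. Fix $\gamma$ with
$\max\{1/2,\theta^{1/r'}\}<\gamma<1$.

For $n\ge0$, call a pair $(I,\xi)$ with $I\in\mathcal D_j$ \emph{$n$-large} if
$|\la f\overline{\varphi_\xi}\ra_J|>Q2^{-n}$ for some atom $J\subset I$ of
level $j+n+1$. Let $\tau_{n,\xi}(x)$ be the first $j$ such that $(I_j(x),\xi)$
is $n$-large, or $\la|f|^r\ra_{I_j(x)}>1$, or $j=m$. This is a stopping time.

\begin{lemma}\label{lem:single}
Let $\tau=\tau_{n,\xi}$, and let $I^*\in\mathcal D_i$ be an atom on which
$\tau>i$. For $x\in I^*$, put
\[
\Phi_{n,\xi,I^*}(x)=\max_{i\le j\le\tau(x)}
|\sigma_\xi(f\one_{I^*\setminus I_j(x)})(x)|.
\]
Then

{\rm(i)} $|\sigma_\xi(f\one_{I^*\setminus I_{i+1}(x)})(x)|\le C\gamma^n$ for all
$x\in I^*$;

{\rm(ii)} $\la\Phi_{n,\xi,I^*}^p\ra_{I^*}\le C_p\gamma^{np}$ for every
$1<p<\infty$.
\end{lemma}

\begin{proof}
The operator $U$ with kernel $K_\xi$ is an orthogonal projection. Put
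$G=f\overline{\varphi_\xi}\one_{I^*}$, so that
$|\sigma_\xi(f\one_V)|=|U(G\one_V)|$ for $V\subset I^*$. Let $g=E_{\tau+n}G$.
It is supported in $I^*$. Also $|g|\le Q2^{-n}$, because the pair at level
$\tau-1$ is not $n$-large. We estimate the contributions of $g$ and $G-g$
separately.

First, let $I\in\mathcal D_l$ and $x,x'\in I$. Since $K_\xi$ is Hermitian, (C2)
gives
\[
|U(g\one_{X\setminus I})(x)-U(g\one_{X\setminus I})(x')|
\le2C_0\|g\|_\infty\sum_{j<l}\sum_{t\ge l-j}\theta^t\le C2^{-n}.
\]
The $L^2$ bound for $U$ gives $\la|U(g\one_I)|\ra_I\le\|g\|_\infty$. Therefore
\[
\big\la|Ug-U(g\one_{X\setminus I})(x)|\big\ra_I\le C2^{-n}\qquad(x\in I).
\]
So $Ug$ has mean oscillation at most $C2^{-n}$ on every atom,
$\la|Ug|\ra_{I^*}\le C2^{-n}$, and
\[
|U(g\one_{X\setminus I_l(x)})(x)|\le|E_lUg(x)|+C2^{-n}.
\]
Taking $l=i+1$ proves (i) for $g$. The John--Nirenberg inequality and Doob's
inequality on $I^*$ prove (ii) for $g$.

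Next, let $F=|G|+E_{\tau+n}|G|$. If $j\ge i$ and $\tau>j$ on
$I\in\mathcal D_j$, then $\la F^r\ra_I\le2^r$. For $j\ge i$, define
\[
Z_{j,t}(x)=\int_{\{j<\tau\le j+t\}}\kappa_{j,t}(x,y)F(y)\,d\PP(y).
\]
Let $x\in I^*$ and $i\le j<\tau(x)$. The set $I_j(x)\setminus I_{j+1}(x)$ is a
union of atoms $J=I_{\tau(y)+n}(y)$ with $\tau(y)>j$. On each of them,
\[
\int_JK_\xi(x,\cdot)(G-g)\,d\PP
=\int_J\big(K_\xi(x,\cdot)-\la K_\xi(x,\cdot)\ra_J\big)G\,d\PP.
\]
By (C2), it follows that
\begin{equation}\label{eq:shell}
\big|U\big((G-g)\one_{I_j(x)\setminus I_{j+1}(x)}\big)(x)\big|
\le\sum_{t>n}Z_{j,t}(x).
\end{equation}
The function $Z_{j,t}$ vanishes at $x$ unless $\tau>j$ on $I_j(x)$. So
H\"older's inequality gives
\begin{equation}\label{eq:Z}
Z_{j,t}\le(C_0/p_j)^{1/r}(C_0\theta^t)^{1/r'}\cdot2p_j^{1/r}=2C_0\theta^{t/r'}.
\end{equation}
Together with \eqref{eq:shell}, this proves (i) for $G-g$.

Finally, let $Z_t=\sum_{j\ge i}Z_{j,t}$, and let $I\subset I^*$ be an atom of
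level $l$. The terms with $j\le l-t$ are constant on $I$. There are fewer than
$t$ terms with $l-t<j<l$, and they obey \eqref{eq:Z}. For the others, the
symmetry of $\kappa_{j,t}$ gives
\[
\sum_{j\ge l}\int_IZ_{j,t}\,d\PP
\le C_0\theta^t\,t\int_{I\cap\{\tau>l\}}F\,d\PP\le2C_0t\theta^t\,\PP(I).
\]
Thus the mean oscillations of $Z_t$, and its mean on $I^*$, are at most
$Ct\theta^{t/r'}$. By the John--Nirenberg inequality,
$\la Z_t^p\ra_{I^*}^{1/p}\le C_pt\theta^{t/r'}$. Summing over $t>n$ and using
\eqref{eq:shell} proves (ii) for $G-g$.
\end{proof}

Let $a=\max\{2-r,0\}<1$, and fix an integer $D$ with $D^{1-a}\ge2^{r+1}Q$. For
$n\ge1$, let $k_n$ be the least integer greater than $n$ with
$2C_0D^{n+1}\theta^{k_n-n-1}\le1$. Then $k_n\le Cn$. Go through the $n$-large
pairs $(I,\eta)$ of level $j<m$, by increasing level. Select a pair unless

\smallskip
(a) a previously selected $(I',\eta')$ has $I'\supset I$ and
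$\eta'\sim_{j+k_n}\eta$, or

(b) $D^{n+1}$ previously selected pairs $(I',\eta')$ have $I'\supset I$.

\smallskip\noindent
Let $\mathcal S_n$ be the selected family. Each point lies in the atoms of at
most $D^{n+1}$ selected pairs. Let $O_n$ be the set where this number is
attained.

\begin{lemma}\label{lem:count}
For $n\ge1$,
\[
\sum_{(I,\eta)\in\mathcal S_n}\PP(I)\le(D/2)^{n+1}\|f\|_r^r,\qquad
\PP(O_n)\le2^{-n-1}\|f\|_r^r.
\]
\end{lemma}

\begin{proof}
List the pairs $(I_s,\eta_s)$ in their order of selection, and let
$J_s\subset I_s$ be an atom that makes the pair $n$-large. Put
$\Sigma=\sum_s\PP(J_s)$. Choose unimodular $c_s$ so that
$h=\sum_sc_s\one_{J_s}\varphi_{\eta_s}$ satisfies $\la f,h\ra\ge2^{-n}\Sigma$.

If $s'<s$ and $J_{s'}$ meets $J_s$, then $J_s\subset J_{s'}$ and
$I_s\subset I_{s'}$. By (a) and (C1),
\[
|\la\varphi_{\eta_s}\overline{\varphi_{\eta_{s'}}}\ra_{J_s}|\le C_0\theta^{k_n-n-1}.
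\]
For each $s$ there are fewer than $D^{n+1}$ such $s'$, so $\|h\|_2^2\le2\Sigma$.
Moreover $|h|\le D^{n+1}$, and $h$ is supported on a set of measure at most
$\Sigma$. Using the first fact if $r\le2$ and the second if $r>2$, we get
\[
\|h\|_{r'}\le2D^{(n+1)a/r}\Sigma^{1/r'}.
\]
H\"older's inequality now gives $\Sigma\le(2^rD^a)^{n+1}\|f\|_r^r$. Since
$\PP(I_s)\le Q^{n+1}\PP(J_s)$, the first bound follows. The second follows from
it by Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
Let $O$ be the union of $\{\sup_jE_j|f|^r>1\}$, the sets $O_n$, and the sets
\[
\{x\in I^*:\Phi_{n,\xi,I^*}(x)>\gamma^{n/2}\},
\]
where $n\ge0$ and $(I^*,\xi)\in\mathcal S_{n+1}$ is such that $\tau_{n,\xi}$
exceeds the level of $I^*$ on $I^*$. Choose $p$ with $D\gamma^{p/2}\le1$. By
Doob's inequality and Lemmas \ref{lem:single} and \ref{lem:count},
$\PP(O)\le C\|f\|_r^r$. It remains to show that $|\sigma_\zeta f(x)|\le C$ for
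$x\notin O$ and $\zeta\in\Xi$.

Write $I_j=I_j(x)$ and $j_0=m$. For $n\ge1$, let $j_n$ be the minimum of
$j_{n-1}$ and of those $j$ for which some $(I',\eta')\in\mathcal S_n$ has
$I'\supset I_j$ and $\eta'\sim_{j+k_n}\zeta$. We claim that
\begin{equation}\label{eq:claim}
j<j_n\ \text{ and }\ \eta\sim_j\zeta\quad\Longrightarrow\quad\tau_{n,\eta}(x)>j.
\end{equation}
Otherwise $(I_i,\eta)$ is $n$-large for some $i\le j$. For $n=0$ this
contradicts $\la|f|\ra_{I_i}\le1$. For $n\ge1$, the pair was either selected or
rejected by (a), since $x\notin O_n$. In both cases some
$(I',\eta')\in\mathcal S_n$ has $I'\supset I_i$ and $\eta'\sim_{i+k_n}\eta$.
Then $\eta'\sim_{j+k_n}\zeta$, contradicting $j<j_n$. This proves
\eqref{eq:claim}.

As $f\ne0$, the pair $(X,\zeta)$ is $n$-large for all large $n$, and then
$j_n=0$ by \eqref{eq:claim}. Hence
\begin{equation}\label{eq:telescope}
\sigma_\zeta f(x)=\sigma_\zeta(f\one_{I_m})(x)
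+\sum_{n\ge0}\sigma_\zeta(f\one_{I_{j_{n+1}}\setminus I_{j_n}})(x).
\end{equation}
The first term has modulus at most $\#\Xi\cdot p_m\la|f|\ra_{I_m}\le1$.

Consider $n$ with $j_{n+1}<j_n$, and put $u=\min\{j_{n+1}+k_{n+1},j_n\}$. By
\eqref{eq:claim}, Lemma \ref{lem:single}\,(i) applies to $\zeta$ and each $I_j$
with $j<j_n$. Therefore
\[
|\sigma_\zeta(f\one_{I_{j_{n+1}}\setminus I_u})(x)|\le Ck_{n+1}\gamma^n.
\]
Suppose that $u<j_n$. By the definition of $j_{n+1}$, there is
$(I^*,\xi)\in\mathcal S_{n+1}$ with $I^*\supset I_{j_{n+1}}$ and
$\xi\sim_u\zeta$. For every $\eta\sim_u\zeta$, \eqref{eq:claim} gives
$\tau_{n,\eta}(x)\ge j_n$. So neither $(I_u,\eta)$ nor $(I_{j_n-1},\eta)$ is
$n$-large, and for $j\in\{u,j_n\}$,
\[
|(\sigma_\zeta-\sigma_\xi)(f\one_{I_j})(x)|
\le\frac{p_j}{p_u}\max_{\eta\sim_u\zeta}|\la f\overline{\varphi_\eta}\ra_{I_j}|
\le Q2^{-n}.
\]
Since $\tau_{n,\xi}(x)\ge j_n$ and $x\notin O$, we also have
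\[
|\sigma_\xi(f\one_{I_u\setminus I_{j_n}})(x)|
\le2\Phi_{n,\xi,I^*}(x)\le2\gamma^{n/2}.
\]
Thus the $n$-th term in \eqref{eq:telescope} is at most
$C(n+1)\gamma^n+2Q2^{-n}+2\gamma^{n/2}$. These bounds are summable, which proves
\eqref{eq:weak}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We return to the notation of Sections \ref{sec:pre} and \ref{sec:equi}. A linear
order $\prec$ on a tree of height $m$ is a \emph{congruence order} if every
class modulo $A_n\Z^d$, $0\le n\le m$, is an interval. Such orders exist because
the classes are nested.

\begin{proposition}\label{prop:adic}
For every tree $\Gamma$ with a congruence order, and all scalars $c_\lambda$,
\[
\int\max_{\xi\in\Gamma}\Big|\sum_{\lambda\preceq\xi}c_\lambda e_\lambda\Big|^2d\mu
\le C\sum_{\lambda\in\Gamma}|c_\lambda|^2,
\]
where $C$ depends only on $Q$.
\end{proposition}

\begin{proof}
Let $m\ge1$ be the height. If we fix $y_m$, the second factor in
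\eqref{eq:split} only multiplies $c_\lambda$ by a unimodular constant. So it
suffices to treat $\varphi_\lambda=e_\lambda(x_m)$ on
$B_1\times\cdots\times B_m$. For $j\le m$, let $\mathcal D_j$ be the partition
according to the \emph{last} $j$ digits, and let $\sim_j$ be congruence modulo
$A_{m-j}\Z^d$. Keep both constant for $j\ge m$.

On a class $\omega$ of $\sim_j$ we have $\varphi_\lambda=g_\omega\psi_\lambda$.
Here $g_\omega=e_\lambda(x_{m-j})$ depends only on $\omega$, and $\psi_\lambda$
is a function of the last $j$ digits. The $g_\omega$ are orthonormal, so the
means in (C1) vanish. The $\psi_\lambda$, $\lambda\in\omega$, are orthonormal,
so $\#\omega\le1/p_j$. Counting the elements of $\Gamma$ shows that equality
holds. Thus they form a basis, and
\[
\sum_{\lambda\in\omega}\varphi_\lambda(x)\overline{\varphi_\lambda(y)}=0
\qquad\text{if }x\wedge y<j.
\]
Consequently, when $x\wedge y=j$, only the frequencies $\lambda\sim_{j+1}\xi$
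contribute to $K_\xi(x,y)$. For these, $\varphi_\lambda\overline{\varphi_\xi}$
is constant on atoms of $\mathcal D_{j+1}$. Hence (C2) holds with
$\kappa_{j,t}=0$, and Theorem \ref{thm:abstract} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(i)}]
We construct a tower inductively. Extend $\Gamma_{i-1}$ to a tree of
sufficiently large height $m_i$, give it a congruence order, and let $\Gamma_i$
be the lift from Lemma \ref{lem:order}. On $\Gamma_i\setminus\Gamma_{i-1}$, the
order by norm agrees with a congruence order of $\Gamma_i$. By Proposition
\ref{prop:tower}, $\Lambda=\bigcup_i\Gamma_i$ is a spectrum.

Each set $\{\lambda\in\Lambda:|\lambda|\le T\}$ consists of some $\Gamma_{i-1}$
and an initial segment of $\Gamma_i\setminus\Gamma_{i-1}$. Let $G_i$ be the
maximal function in Proposition \ref{prop:adic} for $\Gamma_i$ and the
coefficients of $(P_i-P_{i-1})f$. Then
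\[
S_*^\Lambda f\le\sup_i|P_if|+\Big(\sum_iG_i^2\Big)^{1/2},\qquad
\sum_i\|G_i\|_2^2\le C\sum_i\|(P_i-P_{i-1})f\|_2^2\le C\|f\|_2^2.
\]
With Proposition \ref{prop:tower}, this proves the maximal inequality. Almost
everywhere convergence follows because finite sums of the $e_\lambda$ are dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(ii)}]
Take $\mathcal N$ and $k_n$ from Lemma \ref{lem:far}. Passing to a subset of
$\mathcal N$, assume that $\wh\nu_{>n}(k_n)\to z$, where $\ep\le|z|\le1$. For
fixed $\lambda$, put
\[
Y_{\lambda,n}=e_{\lambda+A_nk_n}-\bar z\,e_\lambda
=e_\lambda\,\big(e_{k_n}(y_n)-\bar z\big).
\]
Then $|Y_{\lambda,n}|\le2$. Since $E_ne_\lambda\to e_\lambda$ in $L^2$, we have
$\|E_nY_{\lambda,n}\|_2\to0$ along $\mathcal N$. In particular,
$Y_{\lambda,n}\to0$ weakly.

We construct a tower together with continuous functions $F_i$, starting from
$F_0=0$. Suppose that $\Gamma_{i-1}$ and $F_{i-1}$ have been chosen, and let
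$\eta_i=2^{-i}/\#\Gamma_{i-1}$. Continuing the tower in any way gives an
auxiliary spectrum containing $\Gamma_{i-1}$. Apply Lemma \ref{lem:olevskii} to
this spectrum. We obtain a continuous $F_i$ with $|F_i-F_{i-1}|\le\eta_i$, a
tree $\Gamma^*\supset\Gamma_{i-1}$ of some height $m^*$, and distinct
$\lambda_1,\dots,\lambda_J\in\Gamma^*\setminus\Gamma_{i-1}$ such that
\begin{equation}\label{eq:large}
\max_t\Big|\sum_{s\le t}c_se_{\lambda_s}\Big|>1/\eta_i,
\qquad c_s=\la F_i,e_{\lambda_s}\ra,
\end{equation}
outside a set of measure at most $\eta_i$. Note that $|F_i|\le1$, so
$\sum|c_s|^2\le1$.

Choose $m^*\le n_1<\cdots<n_{J+1}$ in $\mathcal N$, one after another, and put
\[
\lambda_s'=\lambda_s+A_{n_s}k_{n_s},\qquad
d_s=(E_{n_{s+1}}-E_{n_s})Y_{\lambda_s,n_s}.
\]
If the $n_s$ grow fast enough, the norms $|\lambda_s'|$ increase strictly and
exceed all norms in $\Gamma_{i-1}$. Also $\la F_i,e_{\lambda_s'}\ra$ is as close
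to $zc_s$, and $d_s$ is as close to $Y_{\lambda_s,n_s}$, as we wish. So we may
assume
\[
\big\|\la F_i,e_{\lambda_s'}\ra e_{\lambda_s'}-|z|^2c_se_{\lambda_s}-zc_sd_s\big\|_2
\le1/J.
\]
The $d_s$ are martingale differences with $\|d_s\|_2\le2$. Doob's inequality
gives
\[
\Big\|\max_t\Big|\sum_{s\le t}\big(\la F_i,e_{\lambda_s'}\ra e_{\lambda_s'}
-|z|^2c_se_{\lambda_s}\big)\Big|\Big\|_2\le5.
\]
By \eqref{eq:large} and Chebyshev's inequality,
\begin{equation}\label{eq:large2}
\max_t\Big|\sum_{s\le t}\la F_i,e_{\lambda_s'}\ra e_{\lambda_s'}\Big|
\ge\frac{\ep^2}{2\eta_i}
\end{equation}
outside a set of measure at most $\eta_i+100\eta_i^2/\ep^4$.

Now lift $\Gamma^*$ as follows. Fix $\Gamma_{i-1}$, replace each $\lambda_s$ by
$\lambda_s'$, and move all remaining elements to norms greater than
$|\lambda_J'|$. Lemmas \ref{lem:tree} and \ref{lem:order} extend the result to a
positive tree $\Gamma_i$ that continues the tower, adding only elements of still
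larger norm. This completes the inductive step.

The set $\Lambda'=\bigcup_i\Gamma_i$ is a spectrum by Proposition
\ref{prop:tower}. The $F_i$ converge uniformly to a continuous $f$ with
$|f-F_i|\le1/\#\Gamma_i$. So replacing $F_i$ by $f$ changes the sums in
\eqref{eq:large2} by at most $1$. After this replacement, each sum is a
difference of two partial sums $S_T^{\Lambda'}f$. Hence
$2S_*^{\Lambda'}f\ge\ep^2/(2\eta_i)-1$ outside a set whose measure tends to zero
as $i\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Condition \eqref{eq:standing} holds in all three cases. By
\cite[Corollary 4.4]{LMW}, the convolutions generated by all sequences from the
finite family in (b) form an equi-positive family. This proves (b).

For (a), take $b\in B$ and $g=\gcd(B-B)$. The Hadamard triple
$(N,(B-b)/g,gL)$ falls under (b). It generates an affine image of $\mu_{N,B}$,
and the convergence and divergence properties are preserved by affine maps
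of $\R$.

In (c), all tails equal $\mu$. Parseval's identity for $e_{-\zeta}$ shows that
for each $\zeta$, some $k\in\Z^d$ has $\wh\mu(\zeta+k)\ne0$. Continuity and the
compactness of $[0,1]^d$ give a uniform lower bound.
\end{proof}

\section{Proofs of Theorems \ref{thm:hunt} and \ref{thm:block}}\label{sec:can}

\subsection{All partial sums}
Assume the hypotheses of Theorem \ref{thm:hunt}. Put $q=\#B<N$,
$\rho=\operatorname{diam}B/(N-1)$ and $\rho'=(N-2)/(N-1)$.

\begin{lemma}\label{lem:mask}
There is $0<\beta<1$ such that for all $k\ge0$, $b\ne b'$ in $B$ and
$\ell\ne\ell'$ in $L$,
\begin{align}
|M_L((t+b-b')/N)|&\le q^{-k-1}\beta^k&&\text{if }|t|\le\rho N^{-k},\label{eq:ML}\\
|M_B((t+\ell-\ell')/N)|&\le\beta^{k+1}&&\text{if }|t|\le\rho'N^{-k}.\label{eq:MB}
\end{align}
\end{lemma}

\begin{proof}
Both left sides vanish at $t=0$, by unitarity. Since $|\ell-N/2|\le N/2$ on $L$,
the first is at most $\pi|t|$. If $\pi\rho\le1/q$, then \eqref{eq:ML} holds with
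$\beta=q/N$.

If $q=2$, then $\operatorname{diam}B=1$, $L=\{0,N/2\}$, $N\ge4$ and
$\rho\le1/3$. The left side of \eqref{eq:ML} is $|\sin(\pi t/2)|$. This is at
most $1/2$ for $k=0$, and at most $\frac\pi64^{-k}\le\frac123^{-k}$ for $k\ge1$.
So $\beta=2/3$ works.

In \eqref{eq:MB} we have $0<|t+\ell-\ell'|<N$. Since $\gcd(B-B)=1$, we have
$|M_B|<1$ outside $\Z$. By compactness, the left side is at most
$\min\{c,CN^{-k}\}$ for some $c<1$. Increasing $\beta$ if necessary gives
\eqref{eq:MB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hunt}]
We apply Theorem \ref{thm:abstract} on $X=B^{\mathbb N}$ to
$\varphi_\xi=e_\xi$, where $\Xi=\Lambda_m$ has its usual order. Let
$\mathcal D_j$ be the partition according to the first $j$ digits. Write
$\xi=\sum_s\xi_sN^{s-1}$ with $\xi_s\in L$, and let $\xi\sim_j\eta$ mean that
$\xi_s=\eta_s$ for all $s>j$. The classes are intervals of $\Xi$ with at most
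$q^j$ elements. We check (C1) and (C2) with constants independent of $m$.

For (C1), put $z_0=0$ and $z_s=(z_{s-1}+\xi_s-\eta_s)/N$. Then $|z_s|\le\rho'$
and $z_s\equiv N^{-s}(\xi-\eta)\pmod1$. For $I\in\mathcal D_j$,
\[
|\la e_\xi\overline{e_\eta}\ra_I|=\prod_{s>j}|M_B(z_s)|.
\]
Suppose that $\xi_i\ne\eta_i$ for some $i>j+k$. Cut the positions
$j+1,\dots,i$ into runs, each consisting of some agreements followed by one
disagreement. By \eqref{eq:MB}, a run of length $l$ contributes at most
$\beta^l$. The product is therefore at most $\beta^k$.

For (C2), let $x=(b_s)$ and $x'=(b_s')$ be points of $X$ with $x\wedge x'=j$.
Put $t_s=y_s(x)-y_s(x')$, so that $|t_s|\le\rho$ and
$t_{s-1}=(t_s+b_s-b_s')/N$. Sorting the frequencies $\eta<\xi$ by the highest
digit at which they differ from $\xi$, we get
\begin{equation}\label{eq:kernel}
K_\xi(x,x')=1+\sum_{i=0}^{m-1}q^i\,u_1(t_0)\cdots u_i(t_{i-1})\,v_{i+1}(t_i),
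\end{equation}
where
\[
u_s=\frac1q\sum_{\ell\in L}e_{\ell-\xi_s},\qquad
v_s=\sum_{\ell\in L,\ \ell<\xi_s}e_{\ell-\xi_s}.
\]
These functions are uniformly Lipschitz, with $|u_s|=|M_L|\le1$ and
$|v_s|\le q$. Define
\[
w_i(x,x')=\begin{cases}
q^i,&i\le j,\\
q^j\beta^{\#\{s:\ j<s\le i,\ b_s=b_s'\}},&i>j.
\end{cases}
\]
Cut $j+1,\dots,i$ into runs, now consisting of one disagreement followed by some
agreements. Applying \eqref{eq:ML} to each run gives
\[
q^i\,|u_1(t_0)\cdots u_i(t_{i-1})|\le w_i(x,x').
\]
We have $w_i\le q^j$. The integral of $w_i(x,\cdot)$ over
$\{x':x\wedge x'=j\}$ is at most $1$ for $i\le j$, and at most
$\big((q-1+\beta)/q\big)^{i-j}$ for $i>j$.

Replace $x'$ by $x''$, where $x'\wedge x''\ge l>j$. For $s\le l$, this changes
$t_s$ by at most $\rho N^{s-l}$. Let $i<l$, and change the factors of the $i$-th
term of \eqref{eq:kernel} one at a time, from right to left. This shows that the
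term changes by at most
\[
C\sum_{s=0}^iq^{i-s}w_s(x,x')N^{s-l}.
\]
We bound the terms with $i\ge l$ by their absolute values. Altogether,
\[
|K_\xi(x,x')-K_\xi(x,x'')|\le C\sum_{s<l}(q/N)^{l-s}w_s(x,x')
+q\sum_{i\ge l}\big(w_i(x,x')+w_i(x,x'')\big).
\]
Therefore (C2) holds with
\[
\kappa_{j,t}(x,x')=C\,\one_{\{x\wedge x'=j\}}
\sum_{s=0}^{j+t}(q/N)^{j+t-s}w_s(x,x')
\]
and any $\theta<1$ greater than both $q/N$ and $(q-1+\beta)/q$.

Theorem \ref{thm:abstract} and monotone convergence as $m\to\infty$ give the
maximal inequality. Since $\Lambda$ is a spectrum, its exponentials span a dense
subspace of $L^p(\mu)$ for $p\le2$. This gives almost everywhere convergence for
$1<p\le2$, and hence for all $p>1$. Convergence in norm follows by dominated
convergence.
\end{proof}

\subsection{Block sums}

\begin{proof}[Proof of Theorem \ref{thm:block}]
Let $A=R^{\mathrm T}$ and $\Lambda_0=\{0\}$, and let $P_n$ be the projection in
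$L^2(\PP)$ onto the span of $\{e_\lambda:\lambda\in\Lambda_n\}$. It suffices to
verify \eqref{eq:compare} with $m_i=i$.

Let $\mathsf s$ be the shift on $X$. For $w\in\Lambda_n$, the maps
$V_wh=e_w\cdot(h\circ\mathsf s^n)$ are isometries with orthogonal ranges, by
\eqref{eq:split}. Since $V_we_\lambda=e_{w+A^n\lambda}$ for $\lambda\in\Z^d$ and
$\Lambda_{n+k}=\Lambda_n+A^n\Lambda_k$, we have $P_{n+k}V_w=V_wP_k$. With
$\zeta_w=A^{-n}w$,
\[
e_w(x_n)=V_we_{-\zeta_w},\qquad
(1-E_{n+k})e_w=e_w(x_n)\cdot\big((1-E_k)e_{\zeta_w}\big)\circ\mathsf s^n.
\]
Let $Y$ be the compact closure of $\bigcup_nA^{-n}\Lambda_n$. The functions
$e_w(x_n)$ form an orthonormal basis of $H_n$, so
\begin{align*}
\|(1-E_{n+k})P_n\|&\le\sup_{\zeta\in Y}\|(1-E_k)e_\zeta\|_2\le C\vartheta^k,\\
\|(1-P_{n+k})E_n\|^2&\le\sup_{\zeta\in Y}\phi_k(\zeta),
\end{align*}
where
\[
\phi_k(\zeta)=\|(1-P_k)e_{-\zeta}\|_2^2
=1-\sum_{\lambda\in\Lambda_k}|\wh\mu(\zeta+\lambda)|^2.
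\]
The maps $\zeta\mapsto A^{-1}(\zeta+\ell)$, $\ell\in L$, preserve $Y$. As in
\cite{JP}, the positive operator
\[
\mathcal T\phi(\zeta)=\sum_{\ell\in L}|M_B(A^{-1}(\zeta+\ell))|^2\,
\phi(A^{-1}(\zeta+\ell))
\]
satisfies $\mathcal T1=1$ and $\mathcal T\phi_k=\phi_{k+1}$. So $\phi_k$ decays
exponentially on $Y$ as soon as $\phi_k\le\phi_0/2$ on $Y$ for one value of $k$.

Where $\phi_0(\zeta)>0$, put $v_\zeta=\phi_0(\zeta)^{-1/2}(1-P_0)e_{-\zeta}$.
Then $\phi_k(\zeta)/\phi_0(\zeta)=\|(1-P_k)v_\zeta\|_2^2$. By hypothesis
$P_k\to1$ strongly on $L^2(\mu)$. It therefore suffices to show that the vectors
$v_\zeta$, $\zeta\in Y$, form a precompact set.

Let $\zeta_s\to\zeta$ with $\phi_0(\zeta_s)>0$. If $\phi_0(\zeta)>0$, then
$v_{\zeta_s}\to v_\zeta$. Otherwise $e_{-\zeta}$ is $\mu$-almost everywhere
constant. Let $W$ be the space of $\eta\in\R^d$ for which $\eta\cdot x$ is
almost everywhere constant, and let $\eta_s$ be the projection of
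$\zeta_s-\zeta$ onto $W^\perp$. Then $0\ne\eta_s\to0$, and $e_{-\zeta_s}$ is a
unimodular multiple of $e_{-\eta_s}$. Moreover,
\[
(1-P_0)e_{-\eta_s}=-2\pi i\,(1-P_0)(\eta_s\cdot x)+O(|\eta_s|^2).
\]
The main term lies in a fixed finite-dimensional space, and its norm is
comparable to $|\eta_s|$. Hence $\{v_{\zeta_s}\}$ has a convergent subsequence,
which completes the proof.
\end{proof}

\end{document}
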